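\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\lsub}{\prec\!\prec_{\log}}
\newcommand{\hsub}{\prec\!\prec}

\title[Logarithmically monotone symmetric norms]{A short construction of a logarithmically monotone norm which is not fully symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Huang's theorem that a symmetric Banach norm on a function space over $(0,\infty)$ can be monotone for logarithmic submajorization without being strongly symmetric. The proof uses one seminorm, obtained by making the functional $\int\log(1+|h|)$ homogeneous. The kernel of this seminorm is explicit and gives Huang's second example as well: a strongly symmetric, logarithmically monotone space with no fully symmetric norm.
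\end{abstract}

\maketitle

\section{Introduction}

Symmetric function spaces are understood here in the sense of Kre\u{\i}n, Petunin, and Semenov \cite[Chapter~II, \S4]{KPS}, so the Fatou property is not assumed. Such a space need not respect Hardy--Littlewood submajorization. The first examples go back to Russu \cite{Russu}, and Sedaev, Semenov, and Sukochev \cite{SSS} showed that there may not even be an equivalent strongly symmetric norm.

Every fully symmetric norm is monotone for logarithmic submajorization. Dodds, Dodds, Sukochev, and Zanin \cite[Remark~5.13]{DDSZ} asked for an example on the half-line in which the converse fails. For sequence spaces, examples follow from a renorming theorem of Sukochev and Zanin; see \cite[Remark~3.16]{HSXZ}. The question for function spaces was answered by Huang \cite{Huang}. Following a scheme of Kalton and Sukochev \cite[p.~83]{KS}, he adds a singular seminorm to a Marcinkiewicz norm. His seminorm is an upper limit of $L_{p_n}$-means over intervals $(0,T_n)$, with exponents $p_n\uparrow1$ tuned to the lengths $T_n$. The triangle inequality appears only in the limit, and his two examples require two choices of exponents and separate asymptotic evaluations.

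We keep Huang's scheme and, up to the choice of intervals, his test functions: a decreasing function and its block averages. What we change is the seminorm. The functional $\int\log(1+|h|)$ is known to be subadditive \cite{DSZ} and logarithmically monotone \cite[Section~2.3]{HSZ}, and it lies below the $L_1$-norm. It lacks only homogeneity. The standard passage from a subadditive functional $\rho$ to $\sup_{c>0}\rho(ch)/c$ supplies this and keeps the other three properties. There are then no parameters to tune and no values of the seminorm to compute, since its kernel can be read off from a two-sided estimate.

Throughout, $\psi\colon[0,\infty)\to[0,\infty)$ is a continuous, increasing, concave, unbounded function with right derivative $\psi'$, such that
\begin{equation}\label{eq:psi}
  \psi(0)=0,\qquad \lim_{t\to\infty}\frac{t\psi'(t)}{\psi(t)}=0.
\end{equation}
One may take $\psi(t)=\log(1+t)$, or the function used in \cite{Huang}, which is $t$ on $[0,1]$ and $1+\log t$ on $(1,\infty)$. We write $M_\psi$ for the corresponding Marcinkiewicz space. The first result contains \cite[Theorem~1.1]{Huang}.

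\begin{theorem}\label{thm:main}
For every $\lambda>0$ there is a symmetric Banach norm $N$ on $M_\psi$ with $\|\cdot\|_{M_\psi}\le N\le(1+\lambda)\|\cdot\|_{M_\psi}$ for which the following hold.
\begin{enumerate}
\item If $v\in M_\psi$, $u\in L_{\log_+}$ and $u\lsub v$, then $u\in M_\psi$ and $N(u)\le N(v)$.
\item Some nonnegative decreasing $f,g\in M_\psi$ satisfy $g\hsub f$ and $N(g)>N(f)$. Thus $N$ is neither strongly nor fully symmetric.
\item $N$ fails the Fatou property.
\end{enumerate}
\end{theorem}

As in \cite{Huang}, the second example is the kernel of the seminorm. Here it has a direct description, and we obtain \cite[Theorem~1.2]{Huang} in the following form.

\begin{theorem}\label{thm:main2}
The set
\[
  X=\Bigl\{h\in M_\psi:\ \lim_{t\to\infty}\frac{t\,h^*(t)}{\psi(t)}=0\Bigr\},
\]
with the norm of $M_\psi$, is a symmetric Banach function space for which the following hold.
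\begin{enumerate}
\item If $v\in X$, $u\in L_{\log_+}$ and $u\lsub v$, then $u\in X$ and $\|u\|_X\le\|v\|_X$.
\item $X$ is strongly symmetric.
\item Some nonnegative decreasing $f\in X$ and $g\in M_\psi\setminus X$ satisfy $g\hsub f$ and $\|f\|_{M_\psi}=\|g\|_{M_\psi}=1$. Hence no norm makes $X$ fully symmetric.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

Functions are real- or complex-valued and measurable on $(0,\infty)$, and $h^*$ is the right-continuous decreasing rearrangement of $|h|$. For $t>0$, put
\begin{equation}\label{eq:K}
  K_t(h)=\int_0^t h^*(s)\,ds=\sup_{|A|=t}\int_A|h(s)|\,ds;
\end{equation}
see \cite[Chapter~2, \S3]{BS}. The second expression shows that $K_t$ is subadditive and increases with $|h|$. Let $\log_+=\max\{\log,0\}$, and let $L_{\log_+}$ be the class of those $h$ for which $\log_+h^*$ is integrable on $(0,1)$.

\begin{definition}
The relation $u\hsub v$ means that $K_t(u)\le K_t(v)$ for all $t>0$. For $u,v\in L_{\log_+}$, the relation $u\lsub v$ means that
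\[
  \int_0^t\log u^*(s)\,ds\le\int_0^t\log v^*(s)\,ds\qquad(t>0),
\]
where the value $-\infty$ is allowed.
\end{definition}

\begin{definition}
A Banach function space $E$ is \emph{symmetric} if $v\in E$ and $u^*\le v^*$ imply $u\in E$ and $\|u\|_E\le\|v\|_E$. It is \emph{fully symmetric} if the same conclusion follows from $v\in E$ and $u\hsub v$. It is \emph{strongly symmetric} if $\|u\|_E\le\|v\|_E$ for all $u,v\in E$ with $u\hsub v$. The \emph{Fatou property} requires that $h\in E$ and $\|h_k\|_E\uparrow\|h\|_E$ for every norm-bounded sequence $0\le h_k\uparrow h$.
\end{definition}

The Marcinkiewicz space $M_\psi$ consists of the functions $h$ with
\[
  \|h\|_{M_\psi}=\sup_{t>0}\frac{K_t(h)}{\psi(t)}<\infty.
\]
It is a Banach space \cite[Chapter~II, \S5]{KPS}, and it is fully symmetric by its definition. Since $\log_+x\le x$, it is contained in $L_{\log_+}$.

We need two cases of Weyl's classical inequality (see \cite[Proposition~3.2]{DDSZ}), and we include the usual proof.

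\begin{lemma}\label{lem:Weyl}
If $u\lsub v$, then $u\hsub v$, and $\log(1+r|u|)\hsub\log(1+r|v|)$ for every $r>0$.
\end{lemma}

\begin{proof}
Fix $t,y>0$, and let $a$ be the length of the interval $\{s\in(0,t):u^*(s)>y\}$. Then
\[
  \int_0^t\log_+\frac{u^*(s)}y\,ds=\int_0^a\log\frac{u^*(s)}y\,ds
  \le\int_0^a\log\frac{v^*(s)}y\,ds\le\int_0^t\log_+\frac{v^*(s)}y\,ds.
\]
Both assertions follow on integrating in $y$, by Tonelli's theorem and the identities
\[
  x=\int_0^\infty\log_+\frac xy\,dy,\qquad
  \log(1+rx)=\int_0^\infty\log_+\frac xy\,\frac{r\,dy}{(1+ry)^2}\qquad(x\ge0).\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{Construction of the seminorm}
For $h\in M_\psi$ and $t>0$, define
\[
  Q_t(h)=\frac1t\int_0^t\log\Bigl(1+\frac{t}{\psi(t)}\,h^*(s)\Bigr)\,ds,
  \qquad
  \Phi(h)=\sup_{c>0}\,\limsup_{t\to\infty}\frac{Q_t(ch)}{c}.
\]

\begin{proposition}\label{prop:Phi}
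$\Phi$ is a seminorm on $M_\psi$, and $\Phi\le\|\cdot\|_{M_\psi}$. If $v\in M_\psi$, $u\in L_{\log_+}$ and $u\lsub v$, then
\begin{equation}\label{eq:mono}
  u\in M_\psi,\qquad \|u\|_{M_\psi}\le\|v\|_{M_\psi},\qquad \Phi(u)\le\Phi(v).
\end{equation}
\end{proposition}

\begin{proof}
From $\log(1+x)\le x$ we get $Q_t(ch)/c\le K_t(h)/\psi(t)\le\|h\|_{M_\psi}$, which is the stated bound. Clearly $\Phi(0)=0$, and for a scalar $a\ne0$ the substitution $c\mapsto c|a|$ in the supremum gives $\Phi(ah)=|a|\Phi(h)$.

Now fix $c,t>0$ and put $r=ct/\psi(t)$, so that
\[
  t\,Q_t(ch)=K_t\bigl(\log(1+r|h|)\bigr).
\]
Since $1+r|u+v|\le(1+r|u|)(1+r|v|)$, formula \eqref{eq:K} gives
\[
  Q_t(c(u+v))\le Q_t(cu)+Q_t(cv).
\]
If $u\lsub v$, Lemma~\ref{lem:Weyl} gives $\|u\|_{M_\psi}\le\|v\|_{M_\psi}$ and $Q_t(cu)\le Q_t(cv)$. Divide the two inequalities for $Q_t$ by $c$, and take the upper limit in $t$ and then the supremum in $c$. This proves the triangle inequality and \eqref{eq:mono}.
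\end{proof}

\begin{proposition}\label{prop:kernel}
For $h\in M_\psi$, we have $\Phi(h)=0$ if and only if $t\,h^*(t)/\psi(t)\to0$ as $t\to\infty$. That is, $\ker\Phi=X$.
\end{proposition}

\begin{proof}
Put $m(t)=t\,h^*(t)/\psi(t)$. As $t\,h^*(t)\le K_t(h)$, we have $m\le\|h\|_{M_\psi}$. Substitute $s=tx$ in the definition of $Q_t$. Since $h^*(tx)\ge h^*(t)$ and $\psi(tx)\le\psi(t)$ for $0<x<1$, we obtain
\[
  \log\bigl(1+c\,m(t)\bigr)\le Q_t(ch)\le\int_0^1\log\Bigl(1+\frac{c\,m(tx)}{x}\Bigr)\,dx .
\]
If $\Phi(h)=0$, the left inequality forces $m(t)\to0$. Conversely, if $m(t)\to0$, then for each $c>0$ the right-hand side tends to $0$ by dominated convergence, with majorant $\log(1+c\|h\|_{M_\psi}/x)$. Hence $\Phi(h)=0$.
\end{proof}

\subsection{First example: the norm}
The test functions are the slope of $\psi$ and the slope of a polygon inscribed in its graph.

\begin{lemma}\label{lem:pair}
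There are nonnegative decreasing functions $f,g$ with
\[
  g\hsub f,\qquad \|f\|_{M_\psi}=\|g\|_{M_\psi}=1,\qquad \Phi(f)=0<\Phi(g).
\]
\end{lemma}

\begin{proof}
Let $f=\psi'$. Then $K_t(f)=\psi(t)$, so $\|f\|_{M_\psi}=1$. By \eqref{eq:psi} and Proposition~\ref{prop:kernel}, $\Phi(f)=0$.

Put $T_0=0$ and $T_n=\psi^{-1}(2^n)$ for $n\ge1$. Let $\gamma$ agree with $\psi$ at each $T_n$ and be affine on each $[T_{n-1},T_n]$. Then $\gamma$ is increasing and concave, and $\gamma\le\psi$. Its right derivative $g$ is therefore nonnegative and decreasing, and $K_t(g)=\gamma(t)\le\psi(t)$, with equality at $t=T_n$. Thus $g\hsub f$ and $\|g\|_{M_\psi}=1$. For $T_{n-1}<t<T_n$,
\[
  g(t)=\frac{\psi(T_n)-\psi(T_{n-1})}{T_n-T_{n-1}}\ge\frac{\psi(T_n)}{2T_n}\ge\frac{\psi(t)}{2T_n}.
\]
Taking $t$ close to $T_n$, we see that $\limsup_{t\to\infty}t\,g(t)/\psi(t)\ge\frac12$. So $\Phi(g)>0$ by Proposition~\ref{prop:kernel}.
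\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $N=\|\cdot\|_{M_\psi}+\lambda\Phi$. By Proposition~\ref{prop:Phi}, $N$ is a norm satisfying (1) and the stated two-sided bound; in particular it is complete. It is symmetric because $u^*\le v^*$ implies $u\lsub v$. The functions of Lemma~\ref{lem:pair} satisfy $g\hsub f$ and
\[
  N(g)=1+\lambda\Phi(g)>1=N(f),
\]
which is (2). Finally, the functions $g_k=g\chi_{(0,k)}$ increase to $g$, and $\Phi(g_k)=0$ by Proposition~\ref{prop:kernel}. Hence $\sup_kN(g_k)\le1<N(g)$, which proves (3).
\end{proof}

\subsection{Second example: the kernel}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Propositions~\ref{prop:Phi} and~\ref{prop:kernel}, $X$ is the kernel of a continuous seminorm on $M_\psi$, so it is a Banach space. Property (1) follows from \eqref{eq:mono} and implies that $X$ is symmetric. Property (2) is inherited from $M_\psi$. Lemma~\ref{lem:pair} provides the functions in (3). If $X$ were fully symmetric under some norm, then $g\hsub f\in X$ would force $g\in X$, a contradiction.
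\end{proof}

\end{document}
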